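\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{state}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\D}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[The ring of Demazure operators]
{Nonsymmetric Macdonald polynomials and the ring of Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every reduced irreducible root system we determine the ring generated by
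the Weyl group and the Demazure operators. This solves a problem of Hivert and
Thi\'ery. The proof uses the nonsymmetric Macdonald polynomials at $q=1$, among
which we find a self-dual basis of the group ring of the weight lattice over
its ring of invariants.
\end{abstract}
\maketitle

\section*{Introduction}

In his work on Schubert varieties M. Demazure \cite{dem} attached to each root
$\al$ of a root system the operator
$$
\D_\al f=\frac{f-e^{-\al}s_\al f}{1-e^{-\al}}
$$
on the group ring $\R=\Z[P]$ of the weight lattice. It is linear over the ring
$\Sy$ of invariants of the Weyl group $W$. The operators attached to the simple
roots give rise to three rings:
\begin{enumerate}
\item by themselves they generate the $0$-Hecke ring, which has rank $|W|$;
\item with the multiplications by exponentials they generate the affine
$0$-Hecke ring, which is a matrix ring of size $|W|$ over $\Sy$;
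\item with the elements of $W$ they generate a ring $\A$, which is the subject
of this paper.
\end{enumerate}

The third ring is the least understood. For the symmetric group its study was
proposed by F. Hivert and N. Thi\'ery (see the introduction of \cite{lap}), who
found the structure of one of its quotients, the Hecke group algebra
\cite{ht1}, \cite{ht2}. In types $A_1$, $A_2$, $A_3$ the rank of $\A$ is known
to be $3$, $20$, $254$, while the quotient has dimension $3$, $19$, $211$.
Recently L. Lapointe \cite{lap} constructed complete families of orthogonal
idempotents in the affine $0$-Hecke algebra of ${\rm GL}_m$, and announced
joint work with Concha, Fishel and Vinet showing that they lie in
$\mathbb C\otimes\A$. As far as we know, neither the rank of $\A$, nor a basis,
nor its projective modules were known in general, even in type $A$.

\medskip
We describe $\A$ over the integers, for all reduced irreducible root systems.
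For a dominant weight $\mu$ let $\R_{\le\mu}$ be the span of the exponentials
of the weights of the irreducible representation with highest weight $\mu$.
Write $\om_J$ for the sum of the fundamental weights indexed by a set $J$, and
let $A(w)=\{i\mid w\al_i>0\}$ be the ascent set of $w\in W$ (the notation is
collected in Section \ref{prelim}).

\begin{state}\label{main1}
The ring $\A$ consists of all the $\Sy$-linear endomorphisms of $\R$ which
preserve every $\R_{\le\mu}$. It is a free abelian group of rank
$$
\sum_{w\in W}{\rm rank}\ \R_{\le\om_{A(w)}}\ .
$$
\end{state}

The formula returns the three known values. It gives $5494$ in type $A_4$,
$40$ in type $B_2$ and $132$ in type $G_2$. The proof rests on the Cherednik
operators and their intertwiners at $q=1$, where they become linear
combinations of elements of $\A$. The idea of using the affine Hecke algebra at
level zero in this way is due to Hivert, Schilling and Thi\'ery \cite{hst}, who
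applied it to the Hecke group algebra.

To write down the elements of $\A$ one needs a pair of dual bases of $\R$ over
$\Sy$. Let $\eps$ be the sign character of $W$, let $\Alt=\sum_w\eps(w)w$, and
put
$$
(f,g)=\frac{\Alt(f\bar g)}{\Alt(e^\rho)}\ ,\qquad\text{where }\
\overline{e^\la}=e^{-\la}.
$$
Up to a twist by $\rho$ this is the Euler form on the equivariant $K$-theory of
the flag variety. The exponentials of the weights $\la_w=w\,\om_{A(w)}$ form
Steinberg's basis \cite{st}, whose dual is obtained by inverting a
unitriangular matrix of Hulsurkar \cite{hul}. Other dual bases come from the
categorical construction of \cite{svdk}. For ${\rm GL}_m$, Lapointe \cite{lap}
found an explicit basis which is its own dual. It consists of nonsymmetric
Macdonald polynomials $E_\la(q,t)$ at $q=1$ and a degenerate value of $t$. Our
second result shows that self-duality holds for all root systems, and before
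$t$ is specialized. We denote by $w_\circ$ the longest element of $W$.

\begin{state}\label{main2}
For all $w,x\in W$ we have
$$
\bigl(E_{\la_w}(1,t),\,E_{\la_{xw_\circ}}(1,t)\bigr)=\eps(w)\,\delta_{w,x}\ .
$$
The limits $f_w=E_{\la_w}(1,\infty)$ satisfy the same relations and form a
basis of $\R$ over $\Sy$.
\end{state}

By a theorem of B. Ion \cite{ion} the $f_w$ are characters of level one affine
Demazure modules. In particular they have nonnegative coefficients and are
given by a product of Demazure operators, see (\ref{demform}). The operators
$$
\mathsf e_{x,w}(g)=\eps(w)\,(g,f_{ww_\circ})\,f_x
$$
are therefore explicit matrix units for the affine $0$-Hecke ring. For a
dominant weight $\nu=\sum\nu_i\om_i$ let $z^\nu=\prod m_{\om_i}^{\nu_i}$, where
$m_\mu$ is the orbit sum of $e^\mu$.

\begin{state}\label{main3}
The operators $z^\nu\mathsf e_{x,w}$, with $\nu$ dominant and
$\nu+\om_{A(x)}\le\om_{A(w)}$, form a $\Z$-basis of $\A$, and
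$$
z^\nu\mathsf e_{x,y}\cdot z^{\nu'}\mathsf e_{y',w}
=\delta_{y,y'}\,z^{\nu+\nu'}\mathsf e_{x,w}\ .
$$
For any field $k$ the simple $k\otimes\A$-modules $S_J$ are indexed by the sets
$J$ of simple roots, and $\dim S_J=|\{w\mid A(w)=J\}|$. The projective cover of
$S_K$ is $k\otimes\R_{\le\om_K}$. The multiplicity of $S_J$ in it is the number
of dominant weights $\nu$ with $\nu\le\om_K-\om_J$.
\end{state}

\section{Preliminaries}\label{prelim}

\subsection{Weights}
Let $R$ be a reduced irreducible root system, with simple roots $\al_i$ and
fundamental weights $\om_i$ indexed by $I=\{1,\dots,n\}$. We write $Q$ and $P$
for the root and weight lattices, $s_i=s_{\al_i}$, and $\rho=\om_I$. For
$J\subseteq I$ the subgroup generated by the $s_j$ with $j\in J$ is $W_J$. The
relation $\la\le\mu$ means that $\mu-\la$ is a nonnegative integral combination
of simple roots, and $\la_+$ is the dominant element of $W\la$. The height
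$$
\hgt(\la)=\frac12\sum_{\al>0}\pr\la\al
$$
equals $1$ on the simple roots and is positive on the nonzero dominant weights.
So the only dominant weight $\nu$ with $\nu\le0$ is $\nu=0$. The linear forms
$\hgt\circ\,w^{-1}$, $w\in W$, are distinct, and $\hgt\circ\,w_\circ=-\hgt$.

We use the following standard facts (see \cite{stem}):
\begin{enumerate}
\item[(a)] $\la\le\la_+$ for every weight $\la$;
\item[(b)] if $\la'\in\la+\Z\al$ lies strictly between $\la$ and $s_\al\la$,
then $\la'_+<\la_+$;
\item[(c)] in an irreducible root system the dominant short root is the
smallest nonzero dominant element of the root lattice.
\end{enumerate}
When there is only one root length all roots count as short.

\begin{Lm}\label{sum}
Let $\mu,\mu'$ be dominant, $\la_+\le\mu$ and $\la'_+\le\mu'$. Then
$(\la+\la')_+\le\mu+\mu'$. If $\la+\la'=x(\mu+\mu')$ for some $x\in W$, then
$\la=x\mu$ and $\la'=x\mu'$.
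\end{Lm}
\begin{proof}
By (a) we have $x^{-1}\la\le\mu$ and $x^{-1}\la'\le\mu'$ for every $x\in W$.
Adding these inequalities gives both statements.
\end{proof}

Let $\R_{\le\mu}$ and $\R_{<\mu}$ be the spans of the $e^\la$ with
$\la_+\le\mu$ and with $\la_+<\mu$. By the lemma,
$m_\nu\R_{\le\mu}\subseteq\R_{\le\mu+\nu}$. We abbreviate
$M_J=\R_{\le\om_J}$. The symbols $\R$, $\Sy$, $M_J$ are kept when the scalars
are extended from $\Z$ to a field.

\subsection{The Bruhat order and Steinberg's weights}
For a weight $\la$ let $w(\la)$ be the longest element $w\in W$ such that
$w\la_+=\la$. Among the elements carrying $\la_+$ to $\la$ it is the only one
for which $\la_+-\om_{A(w)}$ is dominant. Hence every weight is written
uniquely as
$$
\la=w(\nu+\om_{A(w)}),\qquad w\in W,\quad\nu\text{ dominant},
$$
and here $w=w(\la)$. The weights with $\nu=0$ are the $\la_w$. The element
$w(\la)$ makes negative all positive roots orthogonal to $\la_+$. It follows
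that for $\al>0$
\begin{equation}\label{sign}
w(\la)^{-1}\al>0\iff\pr\la\al>0\ .
\end{equation}

We write $\la'\prec\la$ if either $\la'_+<\la_+$, or $\la'_+=\la_+$ and
$w(\la')<w(\la)$ in the Bruhat order. Only finitely many weights lie below a
given one. The words ``lower terms'' always refer to this order. If $w$ is the
longest element of $wW_J$ and $x\le w$, then all of $xW_J$ lies below $w$.
Therefore, for $x\in W$,
\begin{equation}\label{bruhat}
x\la_+\preceq\la\iff x\le w(\la)\ .
\end{equation}

\begin{Lm}\label{descent}
Suppose that $\pr{\la_w}{\al_i}<0$. Then $-w^{-1}\al_i$ is a positive root
which is not simple, $A(s_iw)=A(w)$, and $\la_{s_iw}=s_i\la_w$.
\end{Lm}
\begin{proof}
The root $\beta=-w^{-1}\al_i$ satisfies $\pr{\om_{A(w)}}\beta>0$, so it is
positive. If $\beta=\al_j$, then $j\in A(w)$, which contradicts
$w\al_j=-\al_i$. Hence no $w\al_j$ equals $\pm\al_i$, and $s_iw\al_j$ has the
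sign of $w\al_j$ for every $j$.
\end{proof}

\begin{Def}
A family $\{g_w\}_{w\in W}$ in $\R$ is triangular if
$g_w=e^{\la_w}+\text{lower terms}$ for every $w$.
\end{Def}

The next statement is a filtered form of Steinberg's theorem \cite{st}. It
holds over $\Z$ and over any field.

\begin{Prop}\label{basis}
A triangular family $\{g_w\}$ is a basis of $\R$ over $\Sy$. For $\mu$
dominant, the products $m_\nu g_w$ with $\nu+\om_{A(w)}\le\mu$ form a basis of
$\R_{\le\mu}$.
\end{Prop}
\begin{proof}
Put $J=A(w)$ and $\la=w(\nu+\om_J)$. It is enough to show that
$m_\nu g_w=e^\la+\text{lower terms}$. The exponents in the product are the sums
$\nu'+\la'$ with $\nu'\in W\nu$ and $\la'\preceq\la_w$. By Lemma \ref{sum},
either $(\nu'+\la')_+<\la_+$, or $\nu'=x\nu$ and $\la'=x\om_J$ for some $x$. In
the second case (\ref{bruhat}) gives first $x\le w$ and then
$\nu'+\la'\preceq\la$. By Lemma \ref{sum} again, $\nu'+\la'=\la$ only for
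$\nu'=w\nu$ and $\la'=\la_w$.
\end{proof}

\subsection{Demazure operators}
Since $w\D_\al w^{-1}=\D_{w\al}$, the ring $\A$ contains $\D_\al$ for every
root $\al$. With $m=\pr\la\al$ we have
$$
\D_\al e^\la=\begin{cases}
e^\la+e^{\la-\al}+\dots+e^{s_\al\la}&\text{if }m\ge0,\\
0&\text{if }m=-1,\\
-(e^{\la+\al}+\dots+e^{s_\al\la-\al})&\text{if }m\le-2.
\end{cases}
$$
By (b) the ring $\A$ preserves each $\R_{\le\mu}$, and modulo $\R_{<\la_+}$
\begin{equation}\label{top}
\D_{-\al}e^\la\equiv\begin{cases}
0&\text{if }m>0,\\
e^\la&\text{if }m=0,\\
e^\la+e^{s_\al\la}&\text{if }m<0.
\end{cases}
\end{equation}
If $\al>0$ and $m<0$, then $s_\al\la\prec\la$ by (\ref{sign}) and
(\ref{bruhat}). We also record that
\begin{equation}\label{string}
(\D_\al-1-s_\al)\,e^{\nu+\al}=e^\nu\qquad\text{whenever }\ \pr\nu\al=0\ .
\end{equation}
The passage from $\nu$ to $\nu+\al$ in (\ref{string}) is the central-firing
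move of \cite{ghmp}. The choice of the root in the next proof follows
Stembridge's analysis of the dominance order \cite{stem}.

\begin{Lm}\label{fire}
Assume that $R$ is not of type $G_2$, and let $\nu<\om_J$ be dominant. There is
a positive root $\vartheta$ such that $\pr\nu\vartheta=0$ and
$(\nu+\vartheta)_+\le\om_J$.
\end{Lm}
\begin{proof}
Write $\beta=\om_J-\nu=\sum b_i\al_i$. As $\beta$ has positive length, there is
an index $j$ with $b_j>0$ and $\pr\beta{\al_j}\ge1$. Since
$\pr{\om_J}{\al_j}\le1$, we get $\pr\nu{\al_j}=0$. Let $C$ be the connected
component of $j$ in the subdiagram $\{i\mid\pr\nu{\al_i}=0\}$, and let
$\vartheta$ be the dominant short root of the subsystem defined by $C$. The
element $\beta_C=\sum_{i\in C}b_i\al_i$ is nonzero, and for $i\in C$
$$
\pr{\beta_C}{\al_i}\ge\pr\beta{\al_i}=\pr{\om_J}{\al_i}\ge0\ .
$$
By (c) we have $\vartheta\le\beta_C\le\beta$.

We claim that $\la=\nu+\vartheta$ satisfies
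\begin{equation}\label{almost}
\la\le\om_J\qquad\text{and}\qquad\pr\la\gamma\ge-1\ \text{ for all }\gamma>0\ .
\end{equation}
The first condition has just been proved. If $\pr\nu\gamma=0$, then $\gamma$ is
a sum of simple roots orthogonal to $\nu$, so $\pr\vartheta\gamma\ge0$.
Otherwise $\pr\nu\gamma\ge1$, while $\pr\vartheta\gamma\ge-2$ because $G_2$ is
excluded. This proves the claim.

Suppose that a weight $\la$ satisfies (\ref{almost}) and is not dominant.
Choose $i$ with $\pr\la{\al_i}=-1$. Then $\pr{\om_J-\la}{\al_i}>0$, so $\al_i$
occurs in $\om_J-\la$, and $s_i\la=\la+\al_i\le\om_J$. The reflection $s_i$
permutes the positive roots other than $\al_i$, so $s_i\la$ again satisfies
(\ref{almost}). After finitely many such steps we reach $\la_+$.
\end{proof}

\begin{Prop}\label{cyclic}
For every $J\subseteq I$ we have $\A\,e^{\om_J}=M_J$.
\end{Prop}
\begin{proof}
Since $W\subset\A$, it suffices to reach $e^\nu$ for each dominant
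$\nu\le\om_J$. Outside type $G_2$ this follows by descending induction on $\nu$
from Lemma \ref{fire} and (\ref{string}), because $\nu<(\nu+\vartheta)_+$.

In type $G_2$ let $\al_1$ be short, so that $\om_1=2\al_1+\al_2$ and
$\om_2=3\al_1+2\al_2$. The dominant weights below $\rho$ form the chain
$$
0<\om_1<\om_2<2\om_1<\rho\ .
$$
We show that each exponential in this chain is obtained from the next one.
Three of the steps are instances of (\ref{string}), since $\om_1$ is a root,
$\om_2+\al_1=2\om_1$, and $2\om_1+\al_2=s_1\rho$. For the remaining step take
$\gamma=\al_1+\al_2$. We have $\pr{\om_2}\gamma=3$ and
$\pr{\al_1}{\al_2}=-1$, so
$$
\D_{\al_2}(\D_\gamma-1-s_\gamma)\,e^{\om_2}
=\D_{\al_2}(e^{\om_1}+e^{\al_1})=e^{\om_1}\ .\qedhere
$$
\end{proof}

\section{Nonsymmetric Macdonald polynomials at $q=1$}\label{macd}

In this section and the next the scalars are $\K=k(v)$, where $k$ is any field
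and $v$ is an indeterminate. We put $t=v^2$ and $c=v-v^{-1}$, and we denote by
$\A_\K$ the $\K$-span of the operators by which $\A$ acts on $\R$.

\subsection{The affine Hecke algebra}
For a root $\al$ define two invertible elements of $\A_\K$,
$$
G_\al=v\D_\al+v^{-1}(1-\D_\al)\ ,\qquad
T_\al=s_\al G_\al=v^{-1}s_\al+c\,\D_\al\ .
$$
Let $\theta$ be the dominant short root. Set $a_0=-\theta$, $a_i=\al_i$ for
$i\in I$, and $T_i=T_{a_i}$. The affine Weyl group $W\ltimes Q$ is generated by
$s_1,\dots,s_n$ and the reflection $s_0\cdot\la=s_\theta\la+\theta$.

The $T_i$ are the operators of Cherednik's polynomial representation
\cite{ch1}, with equal parameters and $q=1$. We recall what this implies, in
the conventions of \cite[\S2.1]{ion}. The last relation is Lusztig's
\cite{lus}.

\begin{Prop}\label{hecke}
The operators $T_0,\dots,T_n$ satisfy the braid relations of $W\ltimes Q$ and
$T_i^2=cT_i+1$. There are invertible operators $Y_\mu$, $\mu\in Q$, with
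$Y_\mu Y_{\mu'}=Y_{\mu+\mu'}$, such that $Y_\mu=T_{i_1}\cdots T_{i_l}$ whenever
$\mu$ is anti-dominant and $s_{i_1}\cdots s_{i_l}$ is a reduced word for the
translation by $\mu$. For $i\in I$,
$$
Y_\mu T_i-T_iY_{s_i\mu}=c\ \frac{Y_\mu-Y_{s_i\mu}}{1-Y_{\al_i}}\ .
$$
\end{Prop}

These are identities between operators defined over $\Z[v,v^{-1}]$, so they are
valid in every characteristic. All the $Y_\mu$ lie in $\A_\K$, and in
particular they are $\Sy$-linear. For $w\in W$ put
$$
y_w(\mu)=t^{\hgt(w^{-1}\mu)}\ .
$$
The $y_w$ are $|W|$ distinct characters of $Q$. The following lemma is
Cherednik's factorization and triangularity of the $Y_\mu$. We include its
short proof.

\begin{Lm}\label{triang}
Each $Y_\mu$ is a product of operators $G_\al^{\pm1}$, and
$$
Y_\mu e^\la=y_{w(\la)}(\mu)\,e^\la+\text{lower terms}.
$$
\end{Lm}
\begin{proof}
Every element of $Q$ is a difference of anti-dominant ones, so we may assume
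that $\mu$ is anti-dominant. In $T_{i_1}\cdots T_{i_l}$ move all the
reflections to the left. Their product is the linear part of a translation,
which is $1$. Thus
$$
Y_\mu=G_{\beta_1}\cdots G_{\beta_l}\ ,\qquad
\beta_r=s_{a_{i_l}}\cdots s_{a_{i_{r+1}}}(a_{i_r})\ .
$$
The $\beta_r^\vee$ are the gradients of the affine roots inverted by the
translation. Hence the list $\beta_1,\dots,\beta_l$ consists of the negative
roots $-\al$, each repeated $-\pr\mu\al$ times. By (\ref{top}) and
(\ref{sign}), for $\al>0$ we have
$G_{-\al}e^\la=v^{-\sigma_\al}e^\la+\text{lower terms}$, where
$\sigma_\al=\pm1$ is the sign of $w(\la)^{-1}\al$. The total exponent of $v$ is
$\sum_{\al>0}\sigma_\al\pr\mu\al=2\hgt(w(\la)^{-1}\mu)$.
\end{proof}

\subsection{Eigenfunctions and intertwiners}
At $q=1$ the $Y_\mu$ have only $|W|$ joint eigenvalues. Each joint eigenspace
turns out to be free of rank one over $\Sy$. Related factorizations appear in
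\cite{as} for type $A$ and in \cite{fl} for affine Demazure modules.

\begin{Thm}\label{eigen}
For every $w\in W$ there is a unique $F_w=e^{\la_w}+\text{lower terms}$ such
that $Y_\mu F_w=y_w(\mu)F_w$ for all $\mu\in Q$. We have
$\R=\bigoplus_w\Sy F_w$, the summand $\Sy F_w$ is the joint eigenspace of
$y_w$, and the projection $p_w$ onto it belongs to $\A_\K$.
\end{Thm}
\begin{proof}
The $Y_\mu$ act by commuting triangular matrices on the span of the $e^\la$
with $\la\preceq\la_w$. Suppose that $\la\preceq\la_w$ and $w(\la)=w$. Then
$\la_+-\om_{A(w)}$ is dominant and $\le0$, so $\la=\la_w$. Thus $y_w$ occurs on
the diagonal only at $e^{\la_w}$, which gives the existence and uniqueness of
$F_w$. The family $\{F_w\}$ is triangular, so it is a basis over $\Sy$ by
Proposition \ref{basis}. On $\Sy F_w$ the operator $Y_\mu$ is the scalar
$y_w(\mu)$. As the $y_w$ are distinct, $p_w$ is a polynomial in the $Y_\mu$.
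\end{proof}

Proposition \ref{basis} also shows that
\begin{equation}\label{line}
\Sy F_w\cap M_{A(w)}=\K F_w\ .
\end{equation}
We now apply the intertwiners of Knop, Sahi and Cherednik (see \cite{ch2}).

\begin{Prop}\label{inter}
The module $\A_\K F_w$ depends only on $A(w)$.
\end{Prop}
\begin{proof}
Let $J=A(w)$, and suppose that $\pr{\la_w}{\al_i}<0$ for some $i\in I$. Put
$x=s_iw$. By Lemma \ref{descent} we have $A(x)=J$, $\la_x=s_i\la_w$, and
$h=\hgt(x^{-1}\al_i)\ge2$. The operator $Y_{\al_i}$ acts by $t^h$ on $F_x$ and
by $t^{-h}$ on $F_w$. Consider
$$
\phi_\pm=T_i-\frac{c}{1-t^{\pm h}}\ \in\ \A_\K\ .
$$
By the last relation of Proposition \ref{hecke}, $\phi_+F_x$ lies in the joint
eigenspace of $y_w$, and $\phi_-F_w$ lies in that of $y_x$. Both are in $M_J$,
so (\ref{line}) gives $\phi_+F_x\in\K F_w$ and $\phi_-F_w\in\K F_x$. Neither is
zero, because the quadratic relation yields
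$$
\phi_+\phi_-=\phi_-\phi_+=\frac{(1-t^{h+1})(1-t^{h-1})}{(1-t^h)^2}\neq0\ .
$$
Hence $\A_\K F_w=\A_\K F_x$. Since $\la_x>\la_w$, repeating this step leads to
the unique $u$ with $\la_u=\om_J$.
\end{proof}

\subsection{The limit $t\to\infty$}\label{limit}
Here $k=\Q$. The nonsymmetric Macdonald polynomial $E_\la(q,t)$ is the joint
eigenfunction of the form $e^\la+\text{lower terms}$ of the operators $Y_\mu$
for generic $q$. We take it in the normalization of \cite{ion}, with equal
parameters, for the reduced affine root system over $R$ whose affine simple
root is short. We need two results from \cite[\S2.3 and Theorem 1]{ion}; in
type $A$ the second is due to Sanderson \cite{san}.

\begin{Thm}\label{ionthm}
The coefficients of $E_\la(q,t)$ become polynomials in $q^{\pm1}$ and $t^{-1}$
after multiplication by a product of factors $1-q^{-a}t^{-b}$ with $b>0$. Up to
a power of $q$, the value at $t^{-1}=0$ is the character of the level one
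affine Demazure module whose extremal weight has finite part $\la$.
\end{Thm}

So $E_{\la_w}(1,t)$ is defined. It is a joint eigenfunction of our $Y_\mu$ with
leading term $e^{\la_w}$. By Lemma \ref{triang} and Theorem \ref{eigen},
$$
F_w=E_{\la_w}(1,t)\ .
$$
Moreover $F_w$ is regular at $t^{-1}=0$, and its value $f_w$ there is the
Demazure character with the grading forgotten. Thus $\{f_w\}$ is a triangular
family in $\Z[P]$. To compute $f_w$, write
$\la_w=s_{i_1}\cdots s_{i_l}\cdot\eta$ with $\eta$ minuscule or zero and $l$
minimal. The Demazure character formula reads
\begin{equation}\label{demform}
f_w=D_{i_1}\cdots D_{i_l}\,e^\eta\ ,\qquad D_i=\D_{\al_i}\ \ (i\in I),\qquad
D_0f=\frac{f-e^{2\theta}s_\theta f}{1-e^\theta}\ .
\end{equation}

\section{The modules $M_J$}

We know that $M_J$ is generated by $e^{\om_J}$. The aim of this section is to
prove that it is also generated by each eigenfunction $F_w$ with $A(w)=J$.

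\subsection{The top quotient}
Observe that for $\nu$ dominant
\begin{equation}\label{drop}
\nu+\om_L\le\om_J\ \text{ and }\ L\ne J\quad\Longrightarrow\quad
\hgt(\om_L)<\hgt(\om_J)\ .
\end{equation}
Let $N_J$ be the sum of the submodules $m_\nu M_L\subseteq M_J$ over all pairs
$(\nu,L)$ as in (\ref{drop}), and let $S_J=M_J/N_J$.

\begin{Lm}\label{quot}
Let $\{g_x\}$ be a triangular family. The products $m_\nu g_x$ with
$\nu+\om_{A(x)}\le\om_J$ and $A(x)\ne J$ form a basis of $N_J$. The images of
the $g_x$ with $A(x)=J$ form a basis of $S_J$. In particular $S_J\neq0$ and
$\R_{<\om_J}\subseteq N_J$.
\end{Lm}
\begin{proof}
These products lie in $N_J$ by definition. Conversely, by Proposition
\ref{basis} the module $M_L$ lies in the $\Sy$-span of the $g_x$ with
$\hgt(\om_{A(x)})\le\hgt(\om_L)$. By (\ref{drop}), $N_J$ therefore lies in the
$\Sy$-span of the $g_x$ with $A(x)\ne J$. The statements follow from
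Proposition \ref{basis}, since $\nu+\om_J\le\om_J$ only for $\nu=0$.
\end{proof}

\begin{Lm}\label{socle}
Let $J,K\subseteq I$. Suppose that $S_J$ contains a vector $g\ne0$ with
\begin{equation}\label{type}
\D_{-\al_i}g=0\ \text{ for }i\in K,\qquad
\D_{-\al_i}g=g\ \text{ for }i\notin K\ .
\end{equation}
Then $J=K$.
\end{Lm}
\begin{proof}
Let $\Sigma=\{\la_x\mid A(x)=J\}\subseteq W\om_J$. By Lemma \ref{quot} the
$e^\la$ with $\la\in\Sigma$ form a basis of $S_J$, and $\D_{-\al_i}$ acts on
them by (\ref{top}). By Lemma \ref{descent}, the weight $s_i\la$ in the third
line of (\ref{top}) belongs to $\Sigma$. So (\ref{top}) is the matrix of
$\D_{-\al_i}$ in this basis. Let $X\subseteq\Sigma$ be the support of $g$.

If $\pr\la{\al_i}\le0$, then $e^\la$ has the same coefficient in $g$ and in
$\D_{-\al_i}g$. Hence $\pr\la{\al_i}>0$ for all $\la\in X$ and $i\in K$. Also,
the support of any vector in the image of $\D_{-\al_i}$ is stable under $s_i$.
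Hence $X$ is stable under $W_{I\setminus K}$.

It follows that $X$ contains a weight which is dominant for $I\setminus K$.
This weight is dominant, so it is $\om_J$, and we conclude that
$K\subseteq J$. Now let $u$ be the longest element of $W_{I\setminus K}$, for
which $A(u)=K$. As $\om_J-\om_K$ is dominant, $w(u\om_J)=u$. On the other hand
$u\om_J\in X$, so $u\om_J=\la_x$ with $A(x)=J$, and $w(\la_x)=x$. Therefore
$u=x$ and $K=J$.
\end{proof}

\subsection{Generation by an eigenfunction}

\begin{Thm}\label{gen}
For every $w\in W$ we have $\A_\K F_w=M_{A(w)}$.
\end{Thm}
\begin{proof}
Put $K=A(w)$. We argue by induction on $\hgt(\om_K)$. By Proposition
\ref{inter} we may assume that $\la_w=\om_K$. No other weight of $W\om_K$ lies
below $\om_K$ for $\prec$, so $F_w\equiv e^{\om_K}$ modulo $\R_{<\om_K}$. The
$W$-translates of $F_w$ thus span $M_K$ modulo $\R_{<\om_K}$, and
\begin{equation}\label{span}
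M_K=\A_\K F_w+N_K\ .
\end{equation}

Suppose that $\A_\K F_w\ne M_K$. Then there is a surjection $\pi:M_K\to S$ onto
a simple $\A_\K$-module with $\pi(F_w)=0$. By (\ref{span}) the map $\pi$ is
nonzero on one of the submodules $m_\nu M_J$ which make up $N_K$. So $S$ is a
quotient of $M_J$ for some $J$ with $\hgt(\om_J)<\hgt(\om_K)$.

We claim that $N_J$ is the only maximal submodule of $M_J$. Let $U$ be a
submodule which is not contained in $N_J$. By Lemma \ref{quot} applied to
$\{F_x\}$, we have $p_xU\ne0$ for some $x$ with $A(x)=J$. Since $p_x\in\A_\K$,
(\ref{line}) gives $F_x\in U$. The induction hypothesis then gives $U=M_J$.
This proves the claim, and hence $S\cong S_J$.

By Proposition \ref{cyclic} the vector $g=\pi(e^{\om_K})$ is nonzero. It
satisfies (\ref{type}), because $\pr{\om_K}{\al_i}$ is $1$ for $i\in K$ and $0$
otherwise. Lemma \ref{socle} gives $J=K$, a contradiction.
\end{proof}

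\section{The structure of the ring}

\subsection{Proof of Theorem \ref{main1}}\label{proof1}
Let $\B$ be the ring of $\Sy$-linear endomorphisms of $\Z[P]$ which preserve
all the $\R_{\le\mu}$. We have seen that $\A\subseteq\B$. For a triangular
family $\{g_w\}$ consider the map
\begin{equation}\label{ev}
\B\longrightarrow\bigoplus_{w\in W}M_{A(w)}\ ,\qquad
\varphi\longmapsto(\varphi(g_w))_{w\in W}\ .
\end{equation}
It is injective because the $g_w$ form a basis over $\Sy$. It is also
surjective. Indeed, an $\Sy$-linear map which sends each $g_w$ into $M_{A(w)}$
sends $m_\nu g_w$ into $\R_{\le\nu+\om_{A(w)}}$, so it lies in $\B$ by
Proposition \ref{basis}. Thus $\B$ is free of the stated rank.

Let $\B_\K$ be the ring defined in the same way over $\K=k(v)$. The map
(\ref{ev}) is bijective over $\K$ too. Taking $g_w=e^{\la_w}$ we see that
$\B_\K=\K\otimes\B$. Let $\varphi\in\B_\K$. By Theorem \ref{gen} there are
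$b_w\in\A_\K$ with $b_wF_w=\varphi(F_w)$. The $\Sy$-linear operators $\varphi$
and $\sum_wb_wp_w$ agree on every $F_w$, so they are equal. By Theorem
\ref{eigen} we get $\varphi\in\A_\K$.

This proves that $\K\otimes(\B/\A)=0$. Taking $k=\mathbb F_p$, we find that the
finitely generated abelian group $\B/\A$ is divisible by every prime $p$. Hence
it is zero and $\A=\B$. \qed

\subsection{Proof of Theorem \ref{main2}}
We work over $\Q(v)$ and extend the pairing bilinearly, so the bar does not act
on $v$. Using $\Alt\circ\,s_\al=-\Alt$ we compute
$$
\Alt\bigl((\D_\al f)\,\bar g\bigr)
=\Alt\Bigl(\frac{f\bar g}{1-e^{-\al}}
+\frac{e^{\al}f\,s_\al\bar g}{1-e^{\al}}\Bigr)
=\Alt\Bigl(f\ \frac{\bar g-s_\al\bar g}{1-e^{-\al}}\Bigr).
$$
Since $(1-\D_\al)g=(g-s_\al g)/(1-e^\al)$, this says that
$$
(\D_\al f,g)=(f,(1-\D_\al)g)\ .
$$
The operator $\D_\al$ is idempotent, so the adjoint of $G_\al$ is
$v(1-\D_\al)+v^{-1}\D_\al=G_\al^{-1}$. By Lemma \ref{triang} every $Y_\mu$
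preserves the pairing. As $y_{xw_\circ}=y_x^{-1}$, we obtain
$$
(F_w,F_{xw_\circ})=y_w(\mu)\,y_x(\mu)^{-1}\,(F_w,F_{xw_\circ})
\qquad\text{for all }\mu\in Q\ .
$$
Therefore $(F_w,F_{xw_\circ})=0$ when $x\ne w$.

It remains to compute $(F_w,F_{ww_\circ})$. Let $J=A(w)$ and $L=A(ww_\circ)$,
so that $-w_\circ\om_L=\rho-\om_J$. The exponents in
$F_w\overline{F_{ww_\circ}}$ are the differences $\la-\la'$ with
$\la\preceq\la_w$ and $\la'\preceq\la_{ww_\circ}$. Here $\la_+\le\om_J$ and
$(-\la')_+\le\rho-\om_J$, so $(\la-\la')_+\le\rho$ by Lemma \ref{sum}.

Only regular exponents survive $\Alt$. For those, $(\la-\la')_+-\rho$ is
dominant, and hence zero. So $\la-\la'=x\rho$ for some $x\in W$, and Lemma
\ref{sum} gives
$$
\la=x\om_J\ ,\qquad\la'=xw_\circ\om_L\ .
$$
By (\ref{bruhat}) we have $x\le w$ and $xw_\circ\le ww_\circ$. Multiplication
by $w_\circ$ reverses the Bruhat order, so $x=w$. The only contribution thus
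comes from the two leading terms. Their exponent is
$\la_w-\la_{ww_\circ}=w\rho$, and the pairing equals $\eps(w)$.

By Section \ref{limit} we have $F_w=E_{\la_w}(1,t)$, and we may set $t^{-1}=0$
in these relations. The $f_w$ form a triangular family in $\Z[P]$, hence a
basis by Proposition \ref{basis}. \qed

\subsection{Proof of Theorem \ref{main3}}
By Theorem \ref{main2}, $\mathsf e_{x,w}$ is the $\Sy$-linear operator which
sends $f_w$ to $f_x$ and the other basis vectors to zero. This gives the
multiplication rule. The element $z^\nu$ is $m_\nu$ plus an integral
combination of the $m_{\nu'}$ with $\nu'<\nu$. By Proposition \ref{basis}, the
products $z^\nu f_x$ with $\nu+\om_{A(x)}\le\om_K$ are therefore a $\Z$-basis
of $M_K$. The first statement now follows from Theorem \ref{main1} and the
bijection (\ref{ev}) for the family $\{f_w\}$.

Let $k$ be a field. By (\ref{drop}) the basis elements with $A(x)\ne A(w)$ span
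a nilpotent two-sided ideal of $k\otimes\A$. The remaining basis elements have
$\nu=0$. They span a product of matrix algebras, one for each $J\subseteq I$,
of size $|\{w\mid A(w)=J\}|$. So the ideal is the radical, and the simple
modules have the stated number and dimensions.

If $A(w)=K$, then $\mathsf e_{w,w}$ is a primitive idempotent belonging to the
factor indexed by $K$. Evaluation at $f_w$ identifies
$(k\otimes\A)\,\mathsf e_{w,w}$ with $k\otimes M_K$, which is thus the
projective cover of the corresponding simple module. By Lemma \ref{quot} that
simple module is $S_K=M_K/N_K$, formed over $k$. Finally, if $A(x)=J$, the
multiplicity of $S_J$ in $k\otimes M_K$ is the dimension of
$\mathsf e_{x,x}(k\otimes\A)\mathsf e_{w,w}$. This is the number of dominant
$\nu$ with $\nu+\om_J\le\om_K$. \qed

\end{document}
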